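\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\rmk}{\medskip\noindent\textit{\textbf{Remark}}. }
\newcommand{\prf}{\noindent\textit{\textbf{Proof}}. }
\newcommand{\QED}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Sg}{\mathbb S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}

\title{\textbf{How Fast Do Signatures Learn a Lipschitz Functional?\\ Sharp Approximation Rates on Path Space}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}:
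Linear functionals of the truncated signature approximate continuous path functionals, but the known rates in the truncation level $K$ require a target of special form, such as an integral of smooth coefficients along a diffusion.
This paper proves a rate for every H\"older functional of an It\^o process.
For functionals that are $\alpha$-H\"older in the $L^p$ norm of the path, $2\le p<\infty$, the minimax squared error has exact order $(\log^2K/K)^\alpha$.
The rate $K^{-\alpha}$ suggested by Brownian scaling is therefore false.
For the uniform norm we place the error between $(\log^2K/K)^\alpha$ and $(\log^3K/K)^\alpha$, and the same method gives rates for barriers and occupation times.
For the integral functionals of Horvath, Su, Su, Wang and Zhang, we find the exact rate $K^{-\min\{2\gamma,s\}}$ for all real orders of smoothness $\gamma$ in time and $s$ in space.
This yields their rate $K^{-2\gamma}$ under the least possible spatial smoothness.

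\section{Introduction}

In regression with path-valued covariates, an unknown functional of the path is often replaced by a linear functional of its signature, truncated at some level $K$.
The universal approximation theorem says that the resulting bias can be made small.
Choosing $K$, or proving a rate for the estimator, requires knowing how small.

\citet{HSSWZ} gave such a bound for integrals $\sum_a\int h_a(t,X_t)\circ\mathrm d\widehat X^a_t$ along a diffusion with bounded Lipschitz coefficients.
Their main theorem states that the squared error is $O(K^{-2\gamma})$, $\gamma\in\mathbb N_+$, if all mixed derivatives of the $h_a$ are bounded up to order $\gamma$ in time and $2\gamma+2$ in space ($2\gamma+1$ for $h_0$).
Their proof relies on the integral form of the target, and they list barriers, occupation times and other nonsmooth functionals as an open direction.
On an interval, Jackson's theorem derives a rate from the modulus of continuity alone.
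This paper proves its counterpart for signatures.

We obtain three results.
First, every $\alpha$-H\"older path functional is approximated with squared error $O((\log^2K/K)^\alpha)$ if the H\"older condition is in an $L^p$ norm, $p<\infty$, and $O((\log^3K/K)^\alpha)$ if it is in the uniform norm.
The process need not be Markov or elliptic, and the approximant does not depend on its law.
Second, we prove a lower bound of order $(\log^2K/K)^\alpha$.
It settles the minimax rate for $2\le p<\infty$, including the logarithm, and leaves a gap of $\log^\alpha K$ for the uniform norm.
Third, for integral functionals we determine the rate over the whole range of smoothness.
The order $K^{-2\gamma}$ needs only $2\gamma$ spatial derivatives of $h_0$ and $2\gamma+1$ of the other coefficients, and neither number can be lowered in general.

\paragraph*{Related Literature.}
One line of work concerns density.
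Approximation on compact sets goes back to \citet{LLN}.
Density in $L^p$ of the underlying probability was proved by \citet{CP} and \citet{CFLLOT}, without a rate.

A second line is quantitative.
The closest work is \citet{HSSWZ}, who also treat Brownian functionals with smooth chaos kernels and integrals with analytic coefficients.
\citet{ABPR} prove factorial truncation rates for Brownian signature series whose coefficients are given and obey a growth condition.
Neither result applies to a general Lipschitz functional, and we know of no earlier rate for that class.
In finite dimension, polynomial approximation of Lipschitz functions in $L^2$ is studied by \citet{BK}.

Our proofs borrow from several areas.
Reading a path from symmetrized signature coordinates is the idea behind the inversion procedure of \citet{LX} for $C^1$ paths.
Squared kernels are classical in Jackson theorems \citep{NS}, and we follow \citet{DW} in viewing them as the output law of a quantum estimator.
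The noise in our reconstruction is the binary tree mechanism of \citet{DNPR} and \citet{CSS}.
The lower bound uses the codes of \citet{CS} and \citet{St}, placed in the digits of continuous variables in the manner of \citet{GKP}.

\medskip
Section~\ref{sec:prelim} fixes the setting, Section~\ref{sec:main} states the results, and Section~\ref{sec:concl} records what remains open.
Proofs are in Appendix~\ref{app}.

\medskip
\noindent\textbf{Notation}:
We write $|v|$ for the Euclidean norm and $\|Y\|_m=(\E|Y|^m)^{1/m}$ for a random variable.
For a path $x$, $|x|_p$ is its norm in $L^p([0,T];\R^d)$.
For a function $F$, $\|F\|_\infty=\sup|F|$.
The constants $c,C>0$ may change from line to line.
They depend only on $d,q,T,R$ and the smoothness exponents $\alpha,\gamma,s$.

\section{Preliminaries}\label{sec:prelim}

\subsection{It\^o Processes}

Let $B$ be a $q$-dimensional Brownian motion, let $x_0\in\R^d$ be fixed, and consider
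\[
X_t=x_0+\int_0^tb_u\dd u+\int_0^t\sigma_u\dd B_u,\qquad 0\le t\le T,
\]
with $b$ and $\sigma$ progressively measurable.

\begin{defn}
The class $\mathcal I_R$ consists of these processes with $\|\sigma_t\|_F\le R$ and $\|b_t\|_m\le R\sqrt m$ for all $t$ and all $m\ge2$.
The subclass $\mathcal D_R$ consists of the diffusions whose coefficients $b(t,x)$, $\sigma(t,x)$ are globally Lipschitz and satisfy $|b|+\|\sigma\|_F\le R$.
\end{defn}

\rmk $\mathcal D_R$ is the class of \citet{HSSWZ}.
By Gronwall's inequality, a diffusion with bounded $\sigma$ and drift of linear growth, such as the Ornstein--Uhlenbeck process, belongs to some $\mathcal I_R$.

\subsection{Signature}

Put $\widehat X_t=(t,X_t)$, with time as coordinate $0$.
The Stratonovich signature is indexed by words $w$ in $\{0,\dots,d\}$ and is defined by $S^\emptyset_{u,t}=1$ and $S^{wa}_{u,t}=\int_u^tS^w_{u,v}\circ\mathrm d\widehat X^a_v$.
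Let $\Sg_K(X)$ be the span of the $S^w_{0,T}$ with $|w|\le K$, and write
\[
\xi^X_K(Y)=Y-\operatorname{Proj}_{\Sg_K(X)}Y
\]
for the residual of the $L^2$ projection.

We use three known facts.
The shuffle identity expresses a product of coordinates of levels $j$ and $k$ as a universal linear combination of coordinates of level $j+k$.
Chen's identity states that $S_{0,t}=S_{0,u}\otimes S_{u,t}$.
Finally, by \citet[Appendix A.2]{HSSWZ},
\begin{equation}\label{eq:chaos}
\Sg_K(B)=\bigoplus_{k=0}^K\big\{\text{$k$-fold iterated It\^o integrals of polynomial kernels of degree}\le K-k\big\}.
\end{equation}

\section{Signature Approximation of Path Functionals}\label{sec:main}

\subsection{A Motivating Example: Brownian Resolution}

By \eqref{eq:chaos}, the level-$K$ Brownian signature resolves frequencies up to order $K$ in time and $\sqrt K$ in space.
For instance, $\cos(\lambda\int_0^TB_t\dd t)$ is almost orthogonal to $\Sg_K(B)$ once $\lambda\ge C\sqrt K$ (Lemma~\ref{lem:chaos}).
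Dividing by $\lambda^\alpha$ gives an $\alpha$-H\"older functional with squared error of order $K^{-\alpha}$.
One might expect this to be the general rate.

A general functional, however, can depend on about $\log K$ dyadic scales of the path at once.
If the scales share the available frequency, each is resolved to accuracy $\sqrt{\log K/K}$, and the squared errors add up to $\log^2K/K$.
The next theorem shows that this heuristic gives the true order.

\subsection{H\"older Functionals of It\^o Processes}

\begin{defn}
For $0<\alpha\le1$ and $2\le p\le\infty$, let $\mathcal L_{\alpha,p}$ be the set of $F:C([0,T];\R^d)\to\R$ such that $|F(x)-F(y)|\le|x-y|_p^\alpha$ for all $x,y$. Set
\[
\mathcal E_K(\alpha,p)=\sup_{X\in\mathcal I_R}\ \sup_{F\in\mathcal L_{\alpha,p}}\E\big|\xi_K^X(F(X))\big|^2 .
\]
\end{defn}

\begin{thm}\label{thm:holder}
For every $K\ge2$,
\[
c\left(\frac{\log^2K}{K}\right)^{\alpha}\le\mathcal E_K(\alpha,p)\le C\left(\frac{\min\{p,\log K\}\,\log^2K}{K}\right)^{\alpha}.
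\]
In particular, $\mathcal E_K(\alpha,p)\asymp(\log^2K/K)^\alpha$ for each fixed $p\in[2,\infty)$.
If $d,q\ge2$, the lower bound still holds when the supremum is restricted to $X\in\mathcal D_R$.
\end{thm}

\rmk The case $p=\infty$ covers running maxima, drawdowns and lookback payoffs.
The case $p=2$ covers Lipschitz functions of functional principal component scores.
For the full signature dictionary, the approximation hypothesis $\E|\xi_K^X|^2=O(K^{-Q})$ in Section~4 of \citet{HSSWZ} thus holds with every $Q<\alpha$.

\medskip
The upper bound comes from the following statement.
A level-$K$ signature functional can reproduce the average of \emph{any} bounded functional over a small random perturbation of the path.

\begin{proposition}\label{prop:main}
For each $K\ge2$ there are a linear map $F\mapsto\ell_K(F)$, from bounded Borel path functionals to linear functionals of the level-$K$ signature, and a rule that builds a continuous path $\widetilde X$ from $X$ and independent noise.
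Neither depends on the law of $X$.
For all $X\in\mathcal I_R$ and $2\le p\le\infty$,
\begin{align}
\big\|\langle\ell_K(F),S_{0,T}\rangle-\E[F(\widetilde X)\mid X]\big\|_2&\le C\|F\|_\infty K^{-2},\label{eq:P1}\\
\E|\widetilde X-X|_p^2&\le C\min\{p,\log K\}\log^2K/K,\label{eq:P2}\\
\PP\big(|\widetilde X-X|_\infty\ge\epsilon_K\big)&\le CK^{-2},\qquad \epsilon_K:=C\sqrt{\log^3K/K}.\label{eq:P3}
\end{align}
\end{proposition}

Proposition~\ref{prop:main} also applies to discontinuous targets.
Write $\operatorname{osc}_\epsilon F(x)=\sup\{|F(y)-F(x)|:|y-x|_\infty<\epsilon\}$.

\begin{cor}\label{cor}
Let $X,X'\in\mathcal I_R$.

(i) For bounded Borel $F$, $\ \E|\xi_K^X(F(X))|^2\le2\,\E[\operatorname{osc}_{\epsilon_K}F(X)^2]+C\|F\|_\infty^2K^{-2}$.

(ii) The barrier indicator $\mathbf 1\{\max_tX^1_t\ge H\}$ has squared error $O(\epsilon_K)$ if the maximum has a bounded density near $H$.
The occupation time $\int_0^T\mathbf 1\{X^1_t\ge H\}\dd t$ has squared error $O(\epsilon_K^2)$ if $\mathrm d[X^1]_t/\mathrm dt$ is bounded away from zero.

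(iii) If the expected signatures of $\widehat X$ and $\widehat X'$ agree up to level $K$, the $1$-Wasserstein distance between the laws of $X$ and $X'$, for the uniform norm, is at most $C\epsilon_K$.
\end{cor}

Part (iii) is a finite-level version, for It\^o processes, of the moment determinacy theorem of \citet{CL}.

\subsection{Smooth Functionals of It\^o Processes}

We return to the functionals of \citet{HSSWZ},
\begin{equation}\label{eq:Fh}
F_h(X)=\sum_{a=0}^d\int_0^Th_a(t,X_t)\dd\widehat X^a_t+\frac12\sum_{a,j=1}^d\int_0^T\partial_jh_a(t,X_t)\dd[X^j,X^a]_t ,
\end{equation}
where $\partial_j=\partial_{x_j}$.
For smooth $h$ this equals $\sum_a\int_0^Th_a(t,X_t)\circ\mathrm d\widehat X_t^a$.

For $r=k+\theta$ with $k\in\mathbb N_0$ and $\theta\in(0,1]$, the $C^r$ norm of a univariate function is the sum of the suprema of its derivatives of order at most $k$ and the $\theta$-H\"older constant of the $k$-th.
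Let $\|f\|_{\gamma,s}$ be the supremum of the $C^\gamma$ norms of $f(t,x)$ along lines in the time direction, plus the supremum of its $C^s$ norms along lines parallel to the spatial axes.
This norm involves no mixed derivatives. Set
\[
\mathcal N_{\gamma,s}(h)=\sum_{a=0}^d\|h_a\|_{\gamma,s}+\sum_{a,j=1}^d\|\partial_jh_a\|_{\gamma,s}.
\]

\begin{thm}\label{thm:smooth}
Let $\gamma,s>0$ be real and $K\ge2$.

(i) For every $X\in\mathcal I_R$, $\ \E|\xi_K^X(F_h(X))|^2\le C\,\mathcal N_{\gamma,s}(h)^2K^{-\min\{2\gamma,s\}}$.

(ii) The supremum of this error over $X\in\mathcal D_R$ and $\mathcal N_{\gamma,s}(h)\le1$ is at least $cK^{-\min\{2\gamma,s\}}$.
An error of at least $cK^{-s}$ already occurs with $h_1=\dots=h_d=0$.

(iii) If $d\ge3$, an error of at least $cK^{-s}$ also occurs in this class with $h_0=0$ and $h_1,\dots,h_d$ independent of time.
\end{thm}

\rmk For integer $\gamma$, the norm $\mathcal N_{\gamma,2\gamma}$ is dominated by the norm $\mathcal H_\gamma$ of \citet{HSSWZ}, so part (i) contains the upper bound of their Theorem~1.
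It saves one spatial derivative in every coefficient and drops all mixed derivatives except $\partial_t^\ell\partial_jh_a$, $a\ge1$.
By (ii) and (iii), the rate $K^{-2\gamma}$ fails if $h_0$ has spatial smoothness below $2\gamma$, or, for $d\ge3$, if the other coefficients have spatial smoothness below $2\gamma+1$.

\section{Conclusion}\label{sec:concl}

We have found the minimax rate of signature approximation for H\"older functionals in the $L^p$ norms, $2\le p<\infty$, and for integral functionals of any smoothness.

Two questions remain.
For the uniform norm, we have not determined whether $\mathcal E_K(1,\infty)$ is of order $\log^2K/K$, of order $\log^3K/K$, or in between.
The tree mechanism is optimal in maximal error for private prefix sums \citep{BDL}, which suggests that a better upper bound would need more than a new choice of noise.
Also, the diffusions in the lower bound of Theorem~\ref{thm:holder} have Lipschitz constants that grow with $K$, as $\mathcal D_R$ allows.
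Whether the logarithm is needed for a fixed regular diffusion is open.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thelem}{A.\arabic{lem}}

\section{Theoretical Details for Section~\ref{sec:main}}\label{app}

Translating $X$ and rescaling time do not change $\Sg_K(X)$, so we take $x_0=0$ and $T=1$.
We may also assume that $K$ is large.
For bounded $K$ the upper bounds hold with a constant approximant, and the lower bounds follow because the errors decrease in $K$.

\subsection{Technical Lemmas}

\begin{lem}\label{lem:mom}
There is $C_0=C_0(R)\ge1$ with the following property.
If $X\in\mathcal I_R$, and $\omega:[0,1]\to\R^d$ is deterministic, bounded by $a$, and zero outside a set of measure $D$, then
\[
\Big\|\sup_t\Big|\int_0^t\omega_u\cdot\mathrm dX_u\Big|\Big\|_m\le C_0a\sqrt{mD},\qquad m\ge2.
\]
\end{lem}

\prf By Minkowski's inequality the drift contributes at most $aDR\sqrt m$, and $D\le\sqrt D$.
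The martingale part has quadratic variation at most $a^2R^2D$, so the exponential martingale inequality bounds the moments of its supremum. \QED

\begin{lem}\label{lem:sample}
If $Q$ is a polynomial of total degree at most $m$ in $N$ points of $\R^{1+d}$, then
\[
\int_{0<t_1<\dots<t_N<1}Q(\widehat X_{t_1},\dots,\widehat X_{t_N})\dd t_1\cdots\mathrm dt_N\in\Sg_{N+m}(X),
\]
with coefficients that depend only, and linearly, on $Q$.
\end{lem}

\prf By linearity take $Q=\prod_iq_i(\widehat X_{t_i})$ with monomials $q_i$.
The integral is $J_N(1)$, where $J_0=1$ and $J_i(t)=\int_0^tJ_{i-1}(u)q_i(\widehat X_u)\dd u$.
By the shuffle identity, multiplying by $q_i$ raises the signature level by $\deg q_i$.
Integrating in time appends the letter $0$. \QED

The next lemma approximates $e^{\ii\Theta}$ when $\Theta$ has a large frequency but usually runs for a short time $D$.
Let $T_m(\theta)=\sum_{j<m}(\ii\theta)^j/j!$, so that $|T_m(\theta)-e^{\ii\theta}|\le|\theta|^m/m!\le(e|\theta|/m)^m$ for real $\theta$.

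\begin{lem}\label{lem:cut}
For integers $m,n\ge1$ there is a polynomial $P_{m,n}(D,\theta)$ of degree at most $2mn$ with the following property.
Let $D\in[0,1]$, $r\ge2$ and $m\ge64e^2ra^2/n^2$.
Let $\Theta$ be real with $\|\Theta\|_j\le a\sqrt{jD}$ for all $j\ge2$.
Then $\|P_{m,n}(D,\Theta)\|_r\le2$.
If moreover $(n^2-1)D\le1/16$, then $\|P_{m,n}(D,\Theta)-e^{\ii\Theta}\|_r\le2\cdot8^{-m}$.
\end{lem}

\prf The moment bound with $j=rm$ gives
\begin{equation}\label{eq:taylor}
\|T_m(\Theta)-e^{\ii\Theta}\|_r\le\big(ea\sqrt{rD/m}\big)^m\le\big(n\sqrt D/8\big)^m .
\end{equation}
Write $D=\sin^2\vartheta$.
The Fej\'er kernel $\beta=\sin^2(n\vartheta)/(n\sin\vartheta)^2$ is a polynomial in $D$ of degree $n-1$.
It satisfies $0\le\beta\le\min\{1,(n^2D)^{-1}\}$ and
\[
1-\beta=\frac2{n^2}\sum_{j,l=1}^n\sin^2((j-l)\vartheta)\le\frac{(n^2-1)D}3 .
\]
Let $W=\sum_{j\ge m}\binom{2m}j\beta^j(1-\beta)^{2m-j}$.
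This is a binomial tail probability, so a union bound gives $0\le W\le\min\{1,4\beta\}^m$ and $1-W\le(4(1-\beta))^m$.
Put $P_{m,n}=W(D)T_m(\theta)$.
Since $W\cdot(n\sqrt D/8)^m\le1$, the first claim follows from \eqref{eq:taylor}.
If $(n^2-1)D\le1/16$, then $n^2D\le1$ and $1-W\le12^{-m}$, which gives the second. \QED

Let $\Pi_K$ be the projection onto the Wiener chaoses of $B$ of order at most $K$.

\begin{lem}\label{lem:chaos}
(i) If $b$ and $\sigma$ are deterministic on $[0,t]$, then $\Pi_KS^w_{0,t}=S^w_{0,t}$ for $|w|\le K$.

(ii) If $G$ is a Wiener integral with variance $v$, then $\|\Pi_Ke^{\ii G}\|_2\le2^{K/2}e^{-v/4}$.
\end{lem}

\prf Part (i) follows by induction on $|w|$.
An It\^o integration raises the chaos order by one, and the drift and Stratonovich terms are time integrals of shorter words.
For (ii), the Hermite expansion gives $\|\Pi_Ke^{\ii G}\|_2^2=e^{-v}\sum_{k\le K}v^k/k!\le2^Ke^{-v/2}$. \QED

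For a nonempty affine subspace $U\subset\mathbb F_2^n$ with $0\notin U$, put $U^*=\{w:w\cdot u=1\text{ for all }u\in U\}$.
This set is nonempty.

\begin{lem}\label{lem:code}
There is an absolute $c_0>0$ such that, for each $L\ge1$ and $n=2^L-1$, some such $U\subset\mathbb F_2^n$ satisfies
\[
\sum_{k:\,u_k=1}\frac1k\ge c_0L\qquad\text{for all }u\in U\cup U^*.
\]
\end{lem}

\prf We first show that for some absolute $c>0$ and every $m$, there is $U\subset\mathbb F_2^m$ such that all vectors of $U\cup U^*$ have at least $cm$ ones.
For bounded $m$ this holds because these vectors are nonzero.
For large $m$, choose uniformly a subspace $V$ of dimension $\lceil m/2\rceil$ and a hyperplane $V_0$ of $V$, and let $U=V\setminus V_0$.
Then $U^*\subset V_0^\perp$.
A fixed nonzero vector lies in $V\cup V_0^\perp$ with probability at most $4\cdot2^{-m/2}$, and at most $2^{0.3m}$ vectors have fewer than $m/20$ ones.
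A union bound proves the claim.

Now split $\{1,\dots,n\}$ into the blocks $\{2^j,\dots,2^{j+1}-1\}$, $0\le j<L$.
Choose such a set $U_j$ on each block, and one more, $U_\circ\subset\mathbb F_2^L$.
Let $V_j$ be the span of $U_j$, and let $\pi_j$ be the linear form on $V_j$ with $U_j=\{\pi_j=1\}$.
Let $U$ consist of the vectors $u$ whose blocks satisfy $u^{(j)}\in V_j$ and $(\pi_j(u^{(j)}))_j\in U_\circ$.

If $u\in U$, then $u^{(j)}\in U_j$ for at least $cL$ values of $j$.
If $w\in U^*$, then $w^{(j)}$ annihilates $\ker\pi_j$, so it acts on $V_j$ as $z_j\pi_j$ for some $z_j\in\mathbb F_2$.
It follows that $z\in U_\circ^*$, and $w^{(j)}\in U_j^*$ for the at least $cL$ values of $j$ with $z_j=1$.
In both cases each of these blocks contributes at least $c/2$ to the sum. \QED

\subsection{Proof of Proposition~\ref{prop:main}}

\prf Let $N=2^{L-1}$ be a large power of two, to be chosen of order $K$.
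Steps 1 and 2 rebuild the path from $N$ noisy samples.
Steps 3 and 4 approximate the law of these samples by the squared modulus of a polynomial.

\step{Step 1: the reconstruction.}
Let $\tau_1<\dots<\tau_N$ be uniform order statistics on $[0,1]$, independent of $X$, and let $\tau_0=0$.
Put $y_i=\tau_i-\tau_{i-1}$ and $\Delta_i=X_{\tau_i}-X_{\tau_{i-1}}$.
Let $I$ range over the dyadic blocks of $\{1,\dots,N\}$.
Each index lies in exactly $L$ blocks, and each set $\{1,\dots,i\}$ has a partition $\mathcal P_i$ into at most $L$ blocks.
Define $w=(w_I^0,w_I)_I\in\R^\nu$, with $\nu=(d+1)(2N-1)$, by
\[
w^0_I=\frac NL\sum_{i\in I}y_i,\qquad w_I=\sqrt{\frac NL}\sum_{i\in I}\Delta_i .
\]
Let $G$ be an independent standard Gaussian vector in $\R^\nu$, and set
\[
\frac LN\sum_{I\in\mathcal P_i}(w^0_I+G^0_I)=:\tau_i+Z^0_i,\qquad
\sqrt{\frac LN}\sum_{I\in\mathcal P_i}(w_I+G_I)=:X_{\tau_i}+Z_i .
\]
Then $Z_i^0$ is centred Gaussian with variance at most $L^3/N^2$, and each coordinate of $Z_i$ is centred Gaussian with variance at most $L^2/N$.

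For $s_l=l/N$, $0\le l\le N$, let $i(l)$ be the first index minimizing $|\tau_i+Z_i^0-s_l|$.
Put $\widetilde X_{s_l}=X_{\tau_{i(l)}}+Z_{i(l)}$ and interpolate linearly.
The path $\widetilde X$ is a Borel function of $w+G$.
Hence $F(\widetilde X)=f(w+G)$, where $f$ is linear in $F$ and $\|f\|_\infty\le\|F\|_\infty$.

\step{Step 2: accuracy of the reconstruction.}
The $L^{2L}$ norm of a maximum of $N+1$ variables is at most twice the largest of their $L^{2L}$ norms.
By the choice of $i(l)$,
\[
\varrho:=\max_l|\tau_{i(l)}-s_l|\le\max_l\min_i|\tau_i-s_l|+2\max_i|Z^0_i| .
\]
Since $\PP(\min_i|\tau_i-s_l|>u)\le e^{-Nu}$, we obtain $\|\varrho\|_{2L}\le CL^2/N$.

Condition on $\tau$ and $G^0$, which fixes the indices $i(l)$.
For $t\in[s_l,s_{l+1}]$, the difference $\widetilde X_t-X_t$ is a convex combination of $X_{\tau_{i(l')}}-X_t+Z_{i(l')}$, $l'\in\{l,l+1\}$.
By Lemma~\ref{lem:mom}, its conditional $L^m$ norm is at most $C\sqrt m\,(\sqrt{\varrho+1/N}+L/\sqrt N)$.
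Therefore
\begin{equation}\label{eq:point}
\sup_t\|\widetilde X_t-X_t\|_m\le CL\sqrt{m/N},\qquad2\le m\le2L .
\end{equation}
Next, $|\widetilde X-X|_\infty\le\max_l|\widetilde X_{s_l}-X_{s_l}|+\max_l\operatorname{diam}X([s_l,s_{l+1}])$.
By \eqref{eq:point} and Lemma~\ref{lem:mom},
\begin{equation}\label{eq:sup}
\big\||\widetilde X-X|_\infty\big\|_{2L}\le C\sqrt{L^3/N}.
\end{equation}
Once $N\asymp K$, \eqref{eq:P2} follows from \eqref{eq:point} and Fubini's theorem if $p\le2L$, and from \eqref{eq:sup} otherwise.
Markov's inequality and \eqref{eq:sup} give \eqref{eq:P3}.

\step{Step 3: polynomial approximation of a random character.}
Let $\eta\sim N(0,\frac14I_\nu)$ be independent of everything else. Then
\[
\eta\cdot w=\sum_i\omega_i^0y_i+\sum_i\omega_i\cdot\Delta_i,\qquad
\omega_i^0=\frac NL\sum_{I\ni i}\eta^0_I,\qquad\omega_i=\sqrt{\frac NL}\sum_{I\ni i}\eta_I .
\]
Here $\omega^0_i$ has variance $N^2/(4L)$, and each coordinate of $\omega_i$ has variance $N/4$.
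For a large constant $C_1$, the event
\[
\mathcal G_1=\big\{\max_i|\omega_i^0|\le C_1N,\ \ \max_i|\omega_i|\le C_1\sqrt{NL}\big\}
\]
has probability at least $1-N^{-10}$.

Consider also the seminorm $\Phi(\eta)=(\sum_iy_i|\omega_i|^8)^{1/8}$.
Given $\tau$, its mean is at most $C\sqrt N$.
By the Dvoretzky--Kiefer--Wolfowitz inequality \citep{Ma}, $\max_i|\tau_i-i/N|\le N^{-1/4}$ with probability at least $1-2e^{-2\sqrt N}$.
On that event a block of size $2^{-j}N$ has $\sum_{i\in I}y_i\le2^{-j}+2N^{-1/4}$.
The triangle inequality over the $L$ block sizes then gives
\[
\Phi(\eta)\le\sqrt{\frac NL}\sum_{j=0}^{L-1}\big(2^{-j}+2N^{-1/4}\big)^{1/8}|\eta|\le C\sqrt{\frac NL}\,|\eta| .
\]
A $\Lambda$-Lipschitz function of a standard Gaussian vector exceeds its mean by $u$ with probability at most $e^{-u^2/(2\Lambda^2)}$.
So for $A=C_2\sqrt N$, with $C_2\ge1$ a large constant, the event $\mathcal G_2=\{\Phi(\eta)^8\le2^{-12}A^8\}$ has probability at least $1-CN^{-10}$.

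For $\eta\in\mathcal G_1$, sort the indices by frequency:
\[
J_0=\{i:|\omega_i|\le A\},\qquad J_k=\{i:2^{k-1}A<|\omega_i|\le2^kA\},\quad1\le k\le k_*.
\]
These sets cover all indices for some deterministic $k_*$ with $2^{k_*}\le C\sqrt L$.
Put $D_k=\sum_{i\in J_k}y_i$ and $\Theta_k=\sum_{i\in J_k}\omega_i\cdot\Delta_i$, and choose
\[
a_k=C_02^kA,\qquad r_k=2^{k+3},\qquad n_k=16^k,\qquad m_k=\big\lceil64e^2r_ka_k^2/n_k^2\big\rceil=\big\lceil512e^2C_0^2A^2\,32^{-k}\big\rceil .
\]
Conditionally on $(\eta,\tau)$, Lemma~\ref{lem:mom} gives $\|\Theta_k\|_j\le a_k\sqrt{jD_k}$, so Lemma~\ref{lem:cut} applies with exponent $r_k$.
On $\mathcal G_2$ we have $D_k\le2^{-12}2^{-8(k-1)}=1/(16n_k^2)$ for $k\ge1$.
Thus $(n_k^2-1)D_k\le1/16$ on $\mathcal G_2$ for all $k\ge0$.

With $m'=\lceil2eC_1N\rceil$, define
\[
P_\eta=T_{m'}\Big(\sum_i\omega_i^0y_i\Big)\prod_{k=0}^{k_*}P_{m_k,n_k}(D_k,\Theta_k)\quad\text{for }\eta\in\mathcal G_1,\qquad P_\eta=0\quad\text{otherwise}.
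\]
This is a polynomial in $(\widehat X_{\tau_i})_{i\le N}$ whose coefficients are bounded Borel functions of $\eta$.
Its degree is at most
\[
m'+\sum_{k\le k_*}2m_kn_k\le CN+\sum_{k\le k_*}\big(CN2^{-k}+2\cdot16^k\big)\le C_3N .
\]

The first factor of $P_\eta$ is within $2^{-m'}$ of $\exp(\ii\sum_i\omega_i^0y_i)$.
Since $\sum_k1/r_k\le1/4$, H\"older's inequality gives $\|P_\eta\|_4\le2^{k_*+2}\le C\sqrt L$, conditionally on any $(\eta,\tau)$.
On $\mathcal G_1\cap\mathcal G_2$, replace the factors by their targets one at a time.
As $m_k\ge cNL^{-5/2}$, this gives the conditional bound $\|P_\eta-e^{\ii\eta\cdot w}\|_4\le CL\exp(-cNL^{-5/2})$.
Averaging over $(\eta,\tau)$,
\begin{equation}\label{eq:char}
\E|P_\eta-e^{\ii\eta\cdot w}|^4\le CN^{-8}.
\end{equation}

\step{Step 4: squaring.}
Let $\phi$ be the density of $\eta$, and let $\mathcal Ug(z)=(2\pi)^{-\nu/2}\int e^{-\ii\eta\cdot z}g(\eta)\dd\eta$ be the unitary Fourier transform.
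For fixed $X$ and $\tau$, put
\[
\psi=\mathcal U\big[\sqrt{\phi(\eta)}\,e^{\ii\eta\cdot w}\big],\qquad\psi'=\mathcal U\big[\sqrt{\phi(\eta)}\,P_\eta\big].
\]
A Gaussian integral gives $\psi(z)=(2\pi)^{-\nu/4}e^{-|z-w|^2/4}$.
So $|\psi|^2$ is the density of $w+G$, and $\int f|\psi|^2\dd z=\E[F(\widetilde X)\mid X,\tau]$.
On the other hand, $Q=\int f|\psi'|^2\dd z$ is a real polynomial in $(\widehat X_{\tau_i})_{i\le N}$ of degree at most $2C_3N$, and it is linear in $F$.

By Plancherel's theorem, $\delta:=\|\psi'-\psi\|_{L^2(\R^\nu)}$ satisfies $\delta^2=\E[|P_\eta-e^{\ii\eta\cdot w}|^2\mid X,\tau]$.
Hence $\|\delta\|_4\le CN^{-2}$ by \eqref{eq:char}.
The Cauchy--Schwarz inequality gives
\[
\big|Q-\E[F(\widetilde X)\mid X,\tau]\big|\le\|F\|_\infty\,\delta(2+\delta).
\]
By Lemma~\ref{lem:sample}, the average of $Q$ over $\tau$ is a linear functional of the signature of level at most $(2C_3+1)N$.
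Call it $\ell_K(F)$, where $N$ is the largest power of two with $(2C_3+1)N\le K$.
Jensen's inequality yields \eqref{eq:P1}. \QED

\subsection{Proof of the Upper Bound in Theorem~\ref{thm:holder} and of Corollary~\ref{cor}}

\prf Let $F\in\mathcal L_{\alpha,p}$, and subtract a constant so that $F(0)=0$.
Then $|F(X)|\le1+|X|_\infty$.
The truncation $F_K$ of $F$ to $[-K,K]$ belongs to $\mathcal L_{\alpha,p}$, and $\|F(X)-F_K(X)\|_2\le\|F(X)^2\|_2/K\le C/K$.
By \eqref{eq:P1} and Jensen's inequality,
\begin{equation}\label{eq:upper}
\big\|F(X)-\langle\ell_K(F_K),S_{0,1}\rangle\big\|_2\le C/K+\big(\E|\widetilde X-X|_p^2\big)^{\alpha/2}.
\end{equation}
Now \eqref{eq:P2} gives the upper bound.

Part (i) of the corollary follows from \eqref{eq:P1} and \eqref{eq:P3}, because $|F(X)-F(\widetilde X)|\le\operatorname{osc}_{\epsilon_K}F(X)$ outside the event in \eqref{eq:P3}.

In (ii), the two oscillations are at most $\mathbf 1\{|\max_tX_t^1-H|\le\epsilon_K\}$ and $\int_0^1\mathbf 1\{|X^1_t-H|\le\epsilon_K\}\dd t$.
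The first has second moment $O(\epsilon_K)$.
For the second, apply the It\^o--Tanaka formula to a function $g$ with $g''=\mathbf 1_{[H-\epsilon_K,H+\epsilon_K]}$ and $|g'|\le\epsilon_K$.
It shows that $\int_0^1g''(X^1_t)\dd[X^1]_t$ has $L^2$ norm $O(\epsilon_K)$.

For (iii), apply \eqref{eq:upper} with $\alpha=1$ and $p=\infty$ to both processes.
The two approximants have the same mean, so $|\E F(X)-\E F(X')|\le C\epsilon_K$ for all $F\in\mathcal L_{1,\infty}$.
Kantorovich--Rubinstein duality finishes the proof. \QED

\subsection{Proof of the Lower Bound in Theorem~\ref{thm:holder}}

\prf Since $\mathcal L_{\alpha,2}\subset\mathcal L_{\alpha,p}$, we take $p=2$.
We hide a sign in a Brownian path and then let the process display a label.
Given the label, the sign is a H\"older function of the path, yet it stays almost orthogonal to $\Sg_K$.

Let $L=\lfloor\frac14\log_2K\rfloor$ and $n=2^L-1\le K^{1/4}$, and put $\rho=R/2$.
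Take $U$ from Lemma~\ref{lem:code}, let $V$ be its span, and fix $w_0\in U^*$.
Then $U=\{u\in V:w_0\cdot u=1\}$ and $U^*=w_0+V^\perp$.

\step{Step 1: the sign and the label.}
The functions $e_k(t)=\sqrt8\sin((4k-2)\pi t)$ form the Karhunen--Lo\`eve basis on $[0,1/4]$.
The variables
\[
g_k=(4k-2)\pi\int_0^{1/4}B^1_te_k(t)\dd t,\qquad1\le k\le n,
\]
are therefore independent standard Gaussian Wiener integrals.
Put $\delta_k^2=c_1kL/K$ with $c_1=\pi^2c_0/16$, so that $\delta_k\le1$ for large $K$.
Define $\beta,a\in\{0,1\}^n$ by
\[
\lfloor2g_k/\delta_k\rfloor\equiv2\beta_k+a_k\pmod4 .
\]
The sign is $\chi=(-1)^{w_0\cdot\beta}$.
The label is $A=(a,\beta+V)$, which ranges over a set $\mathcal A$ with at most $4^n$ elements.

Suppose two Brownian paths have the same label and opposite signs.
Then $u=\beta+\beta'\in U$, and $|g_k-g_k'|\ge\delta_k/2$ whenever $u_k=1$.
By Bessel's inequality and Lemma~\ref{lem:code}, the two paths multiplied by $\rho$ have squared distance in $L^2[0,1/4]$ at least
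\begin{equation}\label{eq:sep}
\frac{\rho^2}{64\pi^2}\sum_{k:\,u_k=1}\frac{\delta_k^2}{k^2}\ge\frac{\rho^2c_0c_1}{64\pi^2}\,\frac{L^2}K=:r^2 .
\end{equation}

\step{Step 2: the sign has high frequency.}
For $l\in\mathcal A$ let $\chi_l=\chi\mathbf 1\{A=l\}$.
As a function of $g$, it is bounded by one and $2\delta_k$-periodic in $g_k$.
Its Fourier frequencies therefore lie in the lattice $\Gamma=\prod_k(\pi/\delta_k)\mathbb Z$.

Expand the indicator of a coset of $V$ in the characters of $V^\perp$.
This shows that $\chi_l$ is a linear combination of the functions $(-1)^{w\cdot\beta}\mathbf 1\{a=a_0\}$ with $w\in U^*$, where $a_0$ is the first component of $l$.
If $w_k=1$, such a function changes sign when $g_k$ is shifted by $\delta_k$, so its frequencies $\omega$ have $|\omega_k|\ge\pi/\delta_k$.
Thus for every frequency $\omega$ of $\chi_l$ there is $w\in U^*$ with
\[
|\omega|^2\ge\pi^2\sum_{k:\,w_k=1}\delta_k^{-2}\ge\frac{\pi^2c_0}{c_1}K=16K .
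\]
The Fourier coefficients are at most one in modulus.
The series converges in $L^2(\PP)$, because the periodized Gaussian density is bounded.
Lemma~\ref{lem:chaos}(ii) and $\sum_{j\in\mathbb Z}e^{-\pi^2j^2/8}<2$ now give
\begin{equation}\label{eq:orth}
\|\Pi_K\chi_l\|_2\le2^{K/2}e^{-2K}\sum_{\omega\in\Gamma}e^{-|\omega|^2/8}\le2^ne^{-K}.
\end{equation}
In particular $|\E\chi|\le8^ne^{-K}$.

\step{Step 3: the process and the functional.}
Use $W=B^1_{1/2}-B^1_{1/4}$ to generate a fair bit $\zeta\in\{0,1\}$ and an independent uniform label $A'$.
Set $\Lambda=A$ if $\zeta=1$, and $\Lambda=A'$ otherwise.
Identify $\mathcal A$ with a set of binary strings of length $2n$.
Define $X\in\mathcal I_R$ on the four quarters of $[0,1]$ as follows, with all unmentioned coordinates constant.
\begin{itemize}
\item On the first quarter, $X^1=\rho B^1$.
\item On the second quarter, $X$ is constant.
\item On the third quarter, $X^1$ writes $\Lambda$ on $2n$ equal cells. It traces a tent of slope $\pm\rho$ for a one and stays constant for a zero.
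\item On the fourth quarter, $(X^1,X^2)$ has the increments of $\rho(B^1,B^2)$ if $d,q\ge2$. Otherwise $X$ is constant.
\end{itemize}

Two paths that write different labels differ on some cell by a tent plus a constant.
Their $L^2$ distance is then at least $cn^{-3/2}\ge cK^{-3/8}\ge r$ for large $K$.
Let $\mathcal C^\pm$ be the set of trajectories on $[0,3/4]$ that arise when $\zeta=1$ and $\chi=\pm1$.
Together with \eqref{eq:sep}, this shows that $\mathcal C^+$ and $\mathcal C^-$ are at distance at least $r$ in $L^2[0,3/4]$.
The functional
\[
F(x)=\min\{\operatorname{dist}_{L^2[0,3/4]}(x,\mathcal C^-),\,r\}^\alpha
\]
belongs to $\mathcal L_{\alpha,2}$, and $F(X)=r^\alpha\mathbf 1\{\chi=1\}$ on $\{\zeta=1\}$. Hence
\begin{equation}\label{eq:corr}
\E[F(X)\chi\zeta]=\tfrac14r^\alpha(1+\E\chi).
\end{equation}

\step{Step 4: testing the residual.}
Let $Z$ be the conditional expectation of $\operatorname{Proj}_{\Sg_K(X)}F(X)$ given $B$ up to time $3/4$.
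Then $\|Z\|_2\le r^\alpha$.
In Chen's identity $S_{0,1}=S_{0,1/4}\otimes S_{1/4,3/4}\otimes S_{3/4,1}$, the middle factor is a function of $\Lambda$ and the last is independent of the past.
So $Z=\sum_l\mathbf 1\{\Lambda=l\}Z_l$, where each $Z_l$ is a deterministic combination of the coordinates of $S_{0,1/4}$ up to level $K$.
By Lemma~\ref{lem:chaos}(i), $\Pi_KZ_l=Z_l$.

Restricting to $\{\zeta=0\}$ gives $\sum_l\|Z_l\|_2^2\le2|\mathcal A|\,\|Z\|_2^2$.
By \eqref{eq:orth} and the Cauchy--Schwarz inequality,
\[
|\E[Z\chi\zeta]|=\frac12\Big|\sum_l\E[Z_l\chi_l]\Big|\le\frac12\,2^ne^{-K}\sum_l\|Z_l\|_2\le8^ne^{-K}r^\alpha .
\]
Combining this with \eqref{eq:corr}, for large $K$,
\[
\|\xi_K^X(F(X))\|_2\ge\E[(F(X)-Z)\chi\zeta]\ge r^\alpha/5 .
\]
Since $r^2\asymp\log^2K/K$, this is the lower bound over $\mathcal I_R$.

\step{Step 5: passing to diffusions.}
Let $d,q\ge2$ and keep $K$ fixed.
We approximate $X$ by diffusions $Y\in\mathcal D_R$ whose second coordinate serves as a memory of small amplitude.

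Fix $\kappa>0$.
The label $\Lambda$ takes finitely many values and is measurable with respect to $W$ and $B^1|_{[0,1/4]}$.
By martingale convergence, there are times $t_1,\dots,t_J\in(0,1/4)$ and a step function $z:\R\to\{0,\dots,Q-1\}$ with finitely many jumps such that, outside an event of probability $\kappa$, $\Lambda$ is a function of $z(W)$ and the integer $M=\sum_jQ^jz(B^1_{t_j})$.
Consider
\begin{align*}
\mathrm dY^1_t&=v(t,Y^2_t/\varepsilon)\dd t+\rho(\varsigma_1+\varsigma_4)(t)\dd B^1_t,\\
\mathrm dY^2_t&=\varepsilon\sum_jQ^j\theta_j(t)\,\tilde z(Y^1_t/\rho)\dd t+\varepsilon\varepsilon'\varsigma_2(t)\dd B^1_t+\rho\varsigma_4(t)\dd B^2_t,
\end{align*}
with the other coordinates zero.
Here $\varsigma_i$ is a Lipschitz $[0,1]$-valued approximation of the indicator of the $i$-th quarter that vanishes outside it.
Each $\theta_j$ is a Lipschitz probability density supported near $t_j$.
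The function $\tilde z$ is bounded, Lipschitz, and equal to $z$ except near its jumps.
The drift $v$ vanishes outside the third quarter.

Almost surely, neither $W$ nor any $B^1_{t_j}$ is a jump point of $z$.
So if these approximations are fine enough, then outside an event of probability $\kappa$ we have, throughout the third quarter,
\[
Y^2_t/\varepsilon=M+\varepsilon'W',\qquad W'=\int\varsigma_2\dd B^1,\qquad z(W')=z(W).
\]
For small $\varepsilon'$, this number determines $M$ and $W'$ outside a further event of probability $\kappa$.
By inner regularity there are disjoint compact sets $E_l\subset\R$, not depending on $\varepsilon$, such that $\PP(Y^2_{1/2}/\varepsilon\in E_\Lambda)\ge1-4\kappa$.
Choose $v$ Lipschitz and bounded by $\rho$, such that for $y\in E_l$ the function $v(\cdot,y)$ is within $\kappa$, in $L^1[0,1]$, of the drift that writes $l$.
For small $\varepsilon$, $Y\in\mathcal D_R$.

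Let $\kappa\to0$, with $\varsigma_i$ converging to the indicators and $\varepsilon\to0$ fast enough.
The coefficients of $Y$ are bounded and converge to those of $X$ in $\mathrm dt\otimes\PP$-measure.
The Burkholder--Davis--Gundy inequality and induction on the word length then show that each signature coordinate of $Y$ converges to that of $X$, uniformly in time and in every $L^m$.
Also $F(Y)\to F(X)$ in $L^2$.

It remains to check that the projection errors converge.
Only words in $\{0,1,2\}$ matter.
Let $\mathcal W$ be the set of those of length at most $K$ that do not end in $0$, the empty word included, so that $|\mathcal W|=3^K$.
Since $S^0_{0,1}=1$, shuffling with the letter $0$ and inducting on the number of trailing zeros shows that $\mathcal W$ spans both $\Sg_K(X)$ and $\Sg_K(Y)$; compare \citet[Theorem 3.9]{DT}.
Given the past up to time $3/4$, left multiplication by $S_{0,3/4}$ is invertible on the truncated tensor algebra.
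So by \eqref{eq:chaos} the coordinates of $S_{0,1}$ for $X$ span, conditionally, a space of dimension $\sum_k2^k\binom Kk=3^K$.
The Gram matrix of $\mathcal W$ for $X$ is therefore nonsingular, and $\|\xi^Y_K(F(Y))\|_2\to\|\xi_K^X(F(X))\|_2$. \QED

\subsection{Proof of Theorem~\ref{thm:smooth}}

\prf For the upper bound we first remove high frequencies and then take a Taylor polynomial, which avoids localizing the path.

\step{Step 1: removing high frequencies.}
Extend each $h_a$ to $t\in\R$ by higher-order reflection and a smooth cutoff.
This linear operation acts on $t$ alone, commutes with $\partial_j$, and increases $\|\cdot\|_{\gamma,s}$ by at most a constant factor.
Let $\varphi$ be an even real Schwartz function whose Fourier transform is supported in $[-1,1]$ and equals one near zero.
Put $\mu=c_2K$ and $\lambda=c_2\sqrt K$, with $c_2$ a small constant.
Let $\mathcal Mf$ be the convolution of $f$ with $\mu\varphi(\mu t)\prod_j\lambda\varphi(\lambda x_j)$.

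All moments of $\varphi$ of positive order vanish.
Convolving in one variable at a time and using Taylor's formula, we get
\[
\|f-\mathcal Mf\|_\infty\le C\|f\|_{\gamma,s}(\mu^{-\gamma}+\lambda^{-s}).
\]
Bernstein's inequality for band-limited functions gives $\|\partial_t^k\partial_x^\kappa\mathcal Mf\|_\infty\le C\mu^k\lambda^{|\kappa|}\|f\|_\infty$ for all $k$ and all multi-indices $\kappa$.

\step{Step 2: Taylor expansion.}
The Taylor polynomial of $\mathcal Mf$ of degree $m-1$ at the origin has remainder at most $C\|f\|_\infty(\mu t+\lambda\sum_j|x_j|)^m/m!$.
For $m\in\{K-1,K\}$, Lemma~\ref{lem:mom} gives $\|\mu t+\lambda\sum_j|X^j_t|\|_{4m}\le Cc_2K$.
If $c_2$ is small, the remainder at $(t,X_t)$ therefore has $L^4$ norm at most $C\|f\|_\infty2^{-K}$.

Let $p_a$ be the Taylor polynomial of $\mathcal Mh_a$ of degree $K-1$.
Then $\partial_jp_a$ is the Taylor polynomial of $\mathcal M\partial_jh_a$ of degree $K-2$.
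Uniformly in $t$, the variables $(h_a-p_a)(t,X_t)$, $a\ge0$, and $\partial_j(h_a-p_a)(t,X_t)$, $a\ge1$, thus have $L^4$ norm at most $C\mathcal N_{\gamma,s}(h)(K^{-\gamma}+K^{-s/2})$.
By \eqref{eq:Fh}, the It\^o isometry and H\"older's inequality, the same bound holds for $\|F_h(X)-F_p(X)\|_2$.
As in \citet{HSSWZ}, the shuffle identity gives $F_p(X)\in\Sg_K(X)$.
This proves (i).

\step{Step 3: sharpness in time.}
This step adapts the argument of \citet{HSSWZ}.
Take $X^1=RB^1$ and $h_1=g(t)$, with all other components zero.
By \eqref{eq:chaos}, the error is $R^2$ times the squared $L^2$ distance from $g$ to the polynomials of degree below $K$.
The $2K$ functions $\sqrt2\cos(\pi jt)$, $1\le j\le2K$, are orthonormal, so one of them has squared distance at least $1/2$ from this $K$-dimensional space.
Its $C^\gamma$ norm is at most $CK^\gamma$, which gives the lower bound $cK^{-2\gamma}$.

\step{Step 4: sharpness in space.}
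Fix smooth nonzero $[0,1]$-valued functions $\varsigma_1$ and $\varsigma_2$ supported in $(0,1/2)$ and $(1/2,1)$, respectively.
Let $G=R\int\varsigma_1\dd B^1$, and now put $\lambda^2=16K/\E G^2$.
We have $\E\cos^2(\lambda G)\ge1/2$, so Lemma~\ref{lem:chaos}(ii) gives
\begin{equation}\label{eq:cos}
\|(I-\Pi_K)\cos(\lambda G)\|_2\ge1/2 .
\end{equation}
Take $\mathrm dX^1=R\varsigma_1\dd B^1$ and $h_0=\lambda^{-s}\varsigma_2(t)\cos(\lambda x_1)$, with all other components zero.
Then $\mathcal N_{\gamma,s}(h)\le C$ and $F_h(X)=\lambda^{-s}\cos(\lambda G)\int\varsigma_2$.
By Lemma~\ref{lem:chaos}(i) and \eqref{eq:cos}, the error is at least $cK^{-s}$.
This proves (ii).

For (iii), let
\[
\mathrm dX^3=R\varsigma_1\dd B^1,\qquad\mathrm dX^2=\tfrac R2\varsigma_2\dd B^1,\qquad\mathrm dX^1=\tfrac R2\varsigma_2\cos(\lambda X^2)\dd B^1,
\]
and $h_1=\lambda^{-s-1}\cos(\lambda x_3)\sin(\lambda x_2)$, with all other components zero.
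Then $X\in\mathcal D_R$ and $\mathcal N_{\gamma,s}(h)\le C$.
Let $\mathcal F_{1/2}$ be generated by $B$ up to time $1/2$.
Only the correction term in \eqref{eq:Fh} has a nonzero conditional mean:
\[
\E[F_h(X)\mid\mathcal F_{1/2}]=\lambda^{-s}\cos(\lambda G)\,\frac{R^2}8\int_{1/2}^1\varsigma_2(t)^2\,\E\cos^2(\lambda X^2_t)\dd t .
\]
The integral is at least $\frac12\int\varsigma_2^2$, because $X^2_t$ is centred Gaussian.
The increments of $X$ after time $1/2$ are independent of $\mathcal F_{1/2}$.
By Chen's identity and Lemma~\ref{lem:chaos}(i), conditioning on $\mathcal F_{1/2}$ maps $\Sg_K(X)$ into the range of $\Pi_K$.
Conditioning is a contraction in $L^2$, so \eqref{eq:cos} gives an error of at least $cK^{-s}$. \QED

\end{document}
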